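\documentclass[pre,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,braket}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\dq}{\frac{dq}{2\pi}}
\begin{document}

\title{Spreading Laws of the Random Step Quantum Walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the ``Discrete-time Random Step Quantum Walk (DTRSQW)'' the coin is fixed and the step size is drawn independently at each time. Simulations have suggested several growth laws for its standard deviation ($\sigma$). For every non-constant step distribution of finite variance, we prove that $\sigma/T^{3/4}$ converges to an explicit constant in almost every single run of the walk. Such a walk is therefore eventually slower than the standard ``Discrete-time Quantum Walk (DTQW)''. For step sizes with a power-law tail of index $\alpha<2$, we prove that the exponent is $\max\{1/\alpha,\,1-1/(2\alpha)\}$, and we identify the limit, which is now random. Thus heavier tails first slow the walker down, and the exponent falls to $2/3$ at $\alpha=3/2$ before it rises. Finally, we prove that no step distribution gives a spread of smaller order than $T^{2/3}$.
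\end{abstract}
\maketitle

\section{Introduction}

A classical random walker with steps of finite variance has a standard deviation $\sigma$ of order $\sqrt T$ after $T$ steps, whether the step size is fixed or random. In the ``Discrete-time Quantum Walk (DTQW)'', interference makes $\sigma$ proportional to $T$ \cite{kempe,konno}. A random step size has two opposite effects on a quantum walker, since it makes the jumps longer and also disturbs the interference. Ahmad, Bibi and Sajjad \cite{ahmad} studied this ``Discrete-time Random Step Quantum Walk (DTRSQW)'' with steps drawn from $\{1,\dots,n\}$. From the standard deviation over 30 steps they concluded that it spreads faster than the DTQW.

Other simulations point the opposite way. Das et al.\ \cite{das} found exponents of $\sigma$ between $0.7$ and $0.8$ for Poisson and related steps. Sen found that the disorder-averaged second moment grows as $T^{3/2}$ for two-valued steps \cite{sen1} and for truncated power laws \cite{sen2}, and left the untruncated case open. Pires, Di Molfetta and Duarte Queir\'os \cite{pires} simulated power-law steps with a time-dependent cutoff. They saw a non-monotonic exponent and placed its turning point near the tail index at which the step variance diverges. All these exponents come from numerical fits.

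Analytical work on quantum walks with temporal disorder mainly concerns the disorder-averaged distribution on the ballistic and diffusive scales \cite{brun,avww,joye}. We borrow from it the use of averaged transfer matrices in momentum space. It is also known from harmonic chains \cite{bbo} and dephased fermions \cite{wang} that a noise which vanishes at isolated momenta can produce superdiffusion. That mechanism operates here too. Averaged moments, however, do not determine $\sigma$ in a single run, and for steps of infinite variance the averaged second moment is infinite.

Here we obtain three results on $\sigma$ without averaging over the disorder. First, for steps of finite variance, $\sigma^2/T^{3/2}$ converges almost surely to an explicit positive constant (Theorem~\ref{th:1}). Second, for steps with tail index $\alpha<2$, the ratio $\sigma/T^{\nu}$ converges in distribution to an explicit positive random variable (Theorem~\ref{th:2}), where
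\begin{equation}\label{eq:nu}
\nu=\begin{cases}1/\alpha,&0<\alpha\le 3/2,\\ 1-1/(2\alpha),&3/2\le\alpha<2.\end{cases}
\end{equation}
The turning point is thus $\alpha=3/2$, not $\alpha=2$. Third, the minimum $2/3$ of \eqref{eq:nu} is a lower bound for every step distribution, with no moment or regularity assumption (Theorem~\ref{th:3}). The main tool is a two-momentum estimate which replaces a product of random rotations by a product of numbers within a single run (Lemma~\ref{lem:res}).

In Section II we define the walk and express its moments through rotations. Section III treats the momenta at which the disorder is effective, and Section IV the resonant momenta at which it vanishes. The three theorems are proved in Section V. Section VI contains the conclusions.

\section{Discrete-time Random Step Quantum Walk (DTRSQW)}

The Hilbert space is $\mathbb C^2\otimes\ell^2(\mathbb Z)$. Fix a rotation angle $0<\theta<\pi/2$. The coin and shift operators are those of \cite{ahmad},
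\begin{align}
\hat C&=\cos\theta\,(\ket0\!\bra0-\ket1\!\bra1)+\sin\theta\,(\ket0\!\bra1+\ket1\!\bra0),\label{eq:coin}\\
\hat S_j&=\ket0\!\bra0\otimes\sum_x\ket{x-j}\!\bra x+\ket1\!\bra1\otimes\sum_x\ket{x+j}\!\bra x .
\end{align}
The walker starts at the origin in an arbitrary coin state $\chi$. After $T$ steps its state is
\begin{equation}
\hat S_{j_T}\hat C\cdots\hat S_{j_1}\hat C\;\ket\chi\otimes\ket0 .
\end{equation}
The step sizes $j_1,j_2,\dots$ are independent copies of a random variable $j\in\{0,1,2,\dots\}$, which is \emph{always assumed to be non-constant}. We write $\PP$ and $\E$ for probability and expectation over the step sizes, and $\langle\cdot\rangle$ for the quantum expectation in one run. Hence $\sigma^2=\langle x^2\rangle-\langle x\rangle^2$ is a random variable. We put
\begin{equation}
\mu=\E j,\qquad v=\operatorname{Var}j,\qquad \phi(q)=\E e^{iqj},\qquad L=\sum_{t\le T}j_t,\qquad Q=\sum_{t\le T}j_t^2 .
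\end{equation}
The symbols $o_P$ and $O_P$ denote orders in probability. Positive constants $c,C$ may depend on $\theta$ and on the step distribution.

In momentum space, $\hat\psi(k)=\sum_xe^{ikx}\psi(x)$, the position is $-i\partial_k$ and the shift is $e^{-ijk\tau_z}$, where $\tau=(\tau_x,\tau_y,\tau_z)$ are the Pauli matrices. The evolution $V_t=e^{-ij_tk\tau_z}\hat C\cdots e^{-ij_1k\tau_z}\hat C$ satisfies
\begin{equation}\label{eq:heis}
-iV_T^\dagger\partial_kV_T=-\sum_{t=1}^Tj_t\,V_t^\dagger\tau_zV_t .
\end{equation}
Let $e=(0,0,1)$ and $n_0=(\sin\theta,0,\cos\theta)$, and let $Z(\vartheta)$ be the rotation by $\vartheta$ about $e$. On Bloch vectors the coin acts as the half-turn $R=2n_0n_0^\top-1$, and the shift acts as $Z(qj)$ with $q=2k$. For $q\in\TT=\mathbb R/2\pi\mathbb Z$ define
\begin{equation}
A_t=Z(qj_t)R,\quad O_t=A_t\cdots A_1,\quad u_t=O_t^\top e,\quad Y_T=\sum_{t=1}^Tj_tu_t,\quad W_T=\sum_{t=1}^Tu_t .
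\end{equation}
The right side of \eqref{eq:heis} is $-Y_T\cdot\tau$, whose square is the scalar $|Y_T|^2$. For $I\subset\TT$ write $|I|=\int_I\dq$ and $\|f\|_I^2=\int_I|f|^2\dq$. Then, for every $\chi$,
\begin{equation}\label{eq:mom}
\langle x^2\rangle=\|Y_T\|_\TT^2,\qquad
|\langle x\rangle|\le\Big|\int_\TT Y_T\dq\Big|\le\Big|\int_IY_T\dq\Big|+\sqrt{1-|I|}\,\|Y_T\|_\TT .
\end{equation}

Since $Z$ fixes $e$, the unit vector $u_t$ depends only on $j_1,\dots,j_{t-1}$. For $s<t$, the product $u_t\cdot u_s=e^\top A_t\cdots A_{s+1}e$ depends only on the $j_r$ with $s<r<t$. In particular, if $\xi_t=\xi(j_t)$ is centered and square integrable, then
\begin{equation}\label{eq:mart}
H_T=\sum_{t\le T}\xi_tu_t\quad\text{is a martingale with}\quad\E|H_T|^2=T\,\E\xi_1^2 .
\end{equation}

Let $j_*$ be a possible value of $j$, and let $g$ be the greatest common divisor of the differences of possible values. Then $|\phi|$ has period $2\pi/g$, and it equals $1$ exactly at $q_l=2\pi l/g$, $l=0,\dots,g-1$. We call these momenta \emph{resonant}, because there $A_t$ does not depend on $j_t$.

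\section{Non-resonant Momenta}

Away from the resonances, $u_t$ forgets its past at a rate of at least a constant times $1-|\phi|$.

\begin{lemma}\label{lem:one}
There is $C_\theta$, depending only on $\theta$, such that for all $T$ and all $N=2,4,8,\dots$,
\begin{equation}
\E|W_T|^2\le\min\Big\{T^2,\frac{C_\theta T}{1-|\phi(q)|}\Big\},\qquad
\E\max_{T\le N}|W_T|^2\le\frac{C_\theta N\log^2N}{1-|\phi(q)|}.
\end{equation}
\end{lemma}

\begin{proof}
Let $M=\E A_1$ and let $\Pi$ project onto $e^\perp\cong\mathbb C$. The matrix $\E Z(qj)$ fixes $e$ and multiplies $e^\perp$ by $\phi$. For a real unit vector $y$ put $x_1=|\Pi Ry|$ and $x_2=|\Pi RMy|$. Then
\[
|M^2y|^2=1-(1-|\phi|^2)(x_1^2+x_2^2).
\]
The vector $My$ has component $\pm\sqrt{1-x_1^2}$ along $e$ and a transverse part of length at most $x_1$. As $|\Pi Re|=\sin2\theta$, we get $x_2\ge\sin2\theta-2x_1$, and so $x_1^2+x_2^2\ge\frac15\sin^22\theta$. Hence $\sum_r\|M^r\|\le C_\theta/(1-|\phi|)$. The first bound follows from $\E[u_t\cdot u_s]=e^\top M^{t-s}e$.

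The same bound, with $t-s$ in place of $T$, holds for $W_t-W_s$. Every $W_T$ with $T\le N$ is a sum of at most $1+\log_2N$ increments over dyadic blocks. Applying the Cauchy--Schwarz inequality and summing over all dyadic blocks gives the second bound (the Rademacher--Menshov argument).
\end{proof}

Different momenta feel the same step sizes, but they decorrelate nevertheless.

\begin{lemma}\label{lem:two}
For almost every $(q,q')$, the matrix $\mathcal M=\E[A_1(q)\otimes A_1(q')]$ has spectral radius less than $1$.
\end{lemma}

\begin{proof}
Suppose that $\mathcal MX=zX$ with $|z|=1$ and $X\ne0$. Since $\mathcal M$ is an average of unitary matrices, strict convexity shows that each of them maps $X$ to $zX$. Comparing two possible step sizes with difference $d\neq0$ gives $[Z(dq)\otimes Z(dq')]X=X$. If none of $dq$, $dq'$, $d(q\pm q')$ lies in $2\pi\mathbb Z$, this forces $X\propto e\otimes e$. Then $A_1e=\pm e$, which contradicts $e\cdot A_1e=\cos2\theta$.
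\end{proof}

For steps of infinite variance, the two lemmas identify the non-resonant part of the second moment.

\begin{lemma}\label{lem:bulk}
Let $\E j^2=\infty$, and let $I\subset\TT$ be closed and free of resonances. Then
\begin{equation}
F:=\Big|\,\|Y_T\|_I^2-|I|\,Q\,\Big|+\Big|\int_IY_T\dq\Big|^2=o_P(Q).
\end{equation}
Consequently $\langle x^2\rangle\ge(1-o_P(1))Q$ and $\sigma^2=(1-o_P(1))\langle x^2\rangle$.
\end{lemma}

\begin{proof}
We use $1/Q=\int_0^\infty e^{-\lambda Q}d\lambda$, a device familiar from self-normalized sums. For $0\le\lambda\le1$, let $\PP_\lambda$ make the steps independent with weights proportional to $e^{-\lambda x^2}\PP(j=x)$. These distributions have the same support and depend continuously on $\lambda$. Lemma~\ref{lem:one} therefore gives $\E_\lambda|W_T|^2\le C_IT$ on $I$, uniformly in $\lambda$. By Lemma~\ref{lem:two}, $\iint\|\mathcal M_\lambda^r\|\dq\frac{dq'}{2\pi}$ decreases to $0$ as $r\to\infty$. By Dini's theorem its supremum $\Theta_r$ over $\lambda\in[0,1]$ also tends to $0$.

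For $\lambda>0$ put $m_i=\E_\lambda j^i$ and $\xi_t=j_t-m_1$, so that $Y_T=m_1W_T+H_T$. With $G_{st}=\int_Iu_s\cdot u_t\dq$ we have
\[
\|Y_T\|_I^2-|I|Q=\big(\|Y_T\|_I^2-\|H_T\|_I^2\big)+|I|\Big(\sum_t\xi_t^2-Q\Big)+2\sum_{s<t}\xi_s\xi_tG_{st}.
\]
By \eqref{eq:mart} and Cauchy--Schwarz, the first term has $L^1(\PP_\lambda)$ norm at most $C_Im_1\sqrt{m_2}\,T$. The second has norm at most $3m_1^2T$.

The summands of the third term are orthogonal, because $G_{st}$ involves only the steps strictly between $s$ and $t$. Indeed, for two different pairs one integrates over the later final step or, if the final times agree, over the earlier initial step. Moreover $\E_\lambda(\xi_s\xi_tG_{st})^2\le m_2^2\Theta_{t-s}$. The third term thus has norm at most $2m_2(T\sum_{r\le T}\Theta_r)^{1/2}$. In the same way, $\E_\lambda|\int_Iu_t\dq|^2\le\sqrt3\,\Theta_t$ gives
\[
\E_\lambda\Big|\int_IY_T\dq\Big|^2\le2C_Im_1^2T+2\sqrt3\,m_2\sum_{t\le T}\Theta_t .
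\]
Since $\E_\lambda Q=m_2T$, we have shown that $\E_\lambda F\le(C_Im_1/\sqrt{m_2}+o(1))\E_\lambda Q$ as $T\to\infty$, uniformly in $\lambda$.

For every $x$ we have $m_1\le x+\sqrt{m_2\PP_\lambda(j>x)}$, and $m_2\to\infty$ as $\lambda\to0$. Hence $m_1/\sqrt{m_2}\to0$. Given $\epsilon>0$, there is thus $\lambda_0>0$ such that $\E[Fe^{-\lambda Q}]\le\epsilon\,\E[Qe^{-\lambda Q}]$ for all $0<\lambda\le\lambda_0$ and all large $T$. For $\lambda>\lambda_0$ we use $F\le3TQ$, which follows from $|Y_T|^2\le L^2\le TQ$. Integration over $\lambda$ gives
\[
\E[F/Q;\,Q>0]\le\epsilon+3T\big(\E e^{-\lambda_0j^2}\big)^T .
\]
As $\PP(Q=0)\to0$, this proves $F=o_P(Q)$. The two consequences follow from \eqref{eq:mom} with $|I|$ close to $1$.
\end{proof}

\section{Resonant Momenta}

In this section $\mu<\infty$. For small $p$ write $\phi(p)=(1-\delta(p))e^{i\beta(p)}$ with $\delta=1-|\phi|$. The phase $\beta$ is continuously differentiable, with $\beta(0)=0$ and $\beta'(0)=\mu>0$. At momentum $q=q_l+p$ we factor
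\begin{equation}
A_t=Z(\vartheta_t)B,\qquad \vartheta_t=pj_t-\beta(p),\qquad B=Z(\gamma)R,\qquad\gamma=q_lj_*+\beta(p).
\end{equation}
Let $n$ be a unit vector along the axis of the rotation $B$, let $\omega$ be its angle, and put $w=n\cdot e$. From $\operatorname{tr}B+1=4\cos^2\theta\sin^2(\gamma/2)$ and $\cos2\theta=e\cdot Be=w^2+(1-w^2)\cos\omega$ we find
\begin{equation}\label{eq:geom}
|1+e^{i\omega}|=2\cos\theta\,\Big|\sin\frac\gamma2\Big|,\qquad|1-e^{i\omega}|\ge2\sin\theta,\qquad
1-w^2=\frac{\sin^2\theta}{1-\cos^2\theta\sin^2(\gamma/2)} .
\end{equation}
At $p=0$ the last quantity equals
\begin{equation}\label{eq:rho}
\rho_l=\frac{\sin^2\theta}{1-\cos^2\theta\sin^2(\pi lj_*/g)},
\end{equation}
which does not depend on the choice of $j_*$. We shall replace each matrix $A_t$ by the number $a_t$, and $|W_T|^2$ by $w^2\Gamma_T$, where
\begin{equation}
a_t=n\cdot A_tn=1-(1-w^2)(1-\cos\vartheta_t),\qquad
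\Gamma_T(p)=\sum_{s,t=1}^T\ \prod_{\min(s,t)<r\le\max(s,t)}a_r .
\end{equation}
Note that $|a_t|\le1$. Since $\E e^{i\vartheta_t}=1-\delta$,
\begin{equation}\label{eq:small}
\|\E A_t-B\|=\delta,\qquad\E\|A_t-B\|^2=2\delta,\qquad\E(1-a_t)\le\delta .
\end{equation}
We need an elementary form of first-order perturbation theory.

\begin{lemma}\label{lem:pert}
Let $U$ be an orthogonal matrix which fixes a unit vector $y_0$ and satisfies $|(1-U)y|\ge\Delta|y|$ for $y\perp y_0$, where $\Delta>0$. Let $\|M\|\le1$, $\|M-U\|\le\epsilon$ and $\lambda=y_0\cdot My_0$. Then $|y_0\cdot M^ry_0-\lambda^r|\le2\epsilon(1+r\epsilon)/\Delta$.
\end{lemma}

\begin{proof}
We have $My_0=\lambda y_0+z$ with $z\perp y_0$, $|z|\le\epsilon$ and $|1-\lambda|\le\epsilon$. Solve $(1-U)y=z$ with $|y|\le\epsilon/\Delta$. Then $(M-\lambda)(y_0+y)=(M-U)y+(1-\lambda)y$ has length at most $2\epsilon^2/\Delta$. By telescoping, $|(M^r-\lambda^r)(y_0+y)|\le2r\epsilon^2/\Delta$. Finally, $|(M^r-\lambda^r)y|\le2\epsilon/\Delta$.
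\end{proof}

The replacement of $A_t$ by $a_t$ is not accurate at a fixed momentum. The next lemma shows that the errors cancel in the integral over momenta.

\begin{lemma}\label{lem:res}
There are $h_0\in(0,1]$ and $C$ with the following property. If $0<h\le h_0$, $D\ge1$, and $\delta(p)\le D/N$ for $|p|\le h$, then
\begin{equation}\label{eq:res}
\E\max_{T\le N}\Big|\int_{-h}^h\big(|W_T(q_l+p)|^2-w^2\Gamma_T(p)\big)dp\Big|
\le CN^2h\Big[h+\Big(\frac{D^2}{Nh}\Big)^{1/4}\Big].
\end{equation}
\end{lemma}

\begin{proof}
We first remove the part of $e$ orthogonal to $n$. By \eqref{eq:geom}, $e-wn=(1-B^\top)y$ for some $y$ with $|y|\le1/(2\sin\theta)$. Therefore
\[
u_t-wO_t^\top n=(O_t-O_{t+1})^\top y+O_t^\top(A_{t+1}-B)^\top y .
\]
The first term telescopes, and $\E\|A_t-B\|\le\E|\vartheta_t|\le Ch$. So $\E\max_{T\le N}|W_T-w\sum_{t\le T}O_t^\top n|\le C(1+Nh)$. Replacing $|W_T|^2$ by $w^2\sum_{s,t}(O_s^\top n)\cdot(O_t^\top n)$ in \eqref{eq:res} thus costs at most $CN^2h(h+1/N)$, which is within the bound.

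For $s<t\le N$ put $f=n^\top A_t\cdots A_{s+1}n$ and $\tilde f=a_t\cdots a_{s+1}$. By summation over $s$ and $t$, it remains to prove
\begin{equation}\label{eq:goal}
\E\Big|\int_{-h}^hw^2(f-\tilde f)\,dp\Big|\le Ch\Big[h+\Big(\frac{D^2}{Nh}\Big)^{1/4}\Big].
\end{equation}
If $\cos(\gamma(0)/2)=0$, then $w^2\le Cp^2$ and \eqref{eq:goal} is immediate. Otherwise we choose $h_0$ so that the derivative of $\zeta(p)=\sin(\gamma(p)/2)$ is bounded away from zero on $[-h_0,h_0]$.

Let primes denote values at a second point $p'\in[-h,h]$, and put $\lambda=\E[a_1a_1']$. Independence gives
\begin{align*}
\E[ff']&=(n\otimes n')\cdot\big(\E[A_1\otimes A_1']\big)^{t-s}(n\otimes n'),\\
\E[f\tilde f']&=n\cdot\big(\E[a_1'A_1]\big)^{t-s}n,\qquad\qquad\E[\tilde f\tilde f']=\lambda^{t-s}.
\end{align*}
Both averaged matrices are contractions, and both have diagonal element $\lambda$ in the vector displayed. By \eqref{eq:small} and Cauchy--Schwarz, they lie within $4D/N$ of $B\otimes B'$ and $B$, respectively.

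On the complement of $n\otimes n'$, the eigenvalues of $B\otimes B'$ are $e^{\pm i\omega}$, $e^{\pm i\omega'}$ and $e^{i(\pm\omega\pm\omega')}$. We have $|1-e^{i(\omega\pm\omega')}|\ge\big||1+e^{i\omega}|-|1+e^{i\omega'}|\big|$. By \eqref{eq:geom}, Lemma~\ref{lem:pert} therefore applies to both matrices with
\[
\Delta=\sin2\theta\;\big||\zeta(p)|-|\zeta(p')|\big| .
\]
It applies equally to $\E[\tilde ff']$. All four correlations have the same main term $\lambda^{t-s}$, which cancels:
\[
\big|\E[(f-\tilde f)(f'-\tilde f')]\big|\le\min\Big\{4,\frac{CD^2}{N\Delta}\Big\}\le\frac{CD}{\sqrt{N\Delta}} .
\]
Taking $\zeta(p')$ as the variable of integration gives $\int_{-h}^h\Delta^{-1/2}dp'\le C\sqrt h$ for every $p$. The integral in \eqref{eq:goal} thus has second moment at most $CDN^{-1/2}h^{3/2}$, which proves \eqref{eq:goal}.
\end{proof}

\section{Standard Deviation}

\subsection{Steps of finite variance}

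\begin{theorem}\label{th:1}
If $0<v<\infty$, then almost surely and in $L^1$,
\begin{equation}\label{eq:K}
\frac{\sigma^2}{T^{3/2}}\longrightarrow K=\frac{8\mu^2}{3\sqrt{2\pi v}}\sum_{l=0}^{g-1}\frac{1-\rho_l}{\sqrt{\rho_l}}>0,
\end{equation}
where $\rho_l$ is given by \eqref{eq:rho}. For $g=1$ the sum equals $\cos^2\theta/\sin\theta$.
\end{theorem}

\begin{proof}
Let $N$ be the power of two with $N/2<T\le N$. Put $h=N^{-11/24}$, and let $I$ consist of the momenta at distance at least $h$ from all resonances. Since $\delta(p)\sim vp^2/2$, Lemma~\ref{lem:one} and Doob's inequality for \eqref{eq:mart} give
\[
\E\max_{T\le N}\|W_T\|_I^2\le CN^{3/2-1/24}\log^2N,\qquad\E\max_{T\le N}\|Y_T-\mu W_T\|_\TT^2\le4vN .
\]
Lemma~\ref{lem:res} applies with $D=CN^{1/12}$, and the right side of \eqref{eq:res} is at most $CN^{3/2-5/96}$. After division by $N^{3/2}$, these three bounds are summable over powers of two. The three quantities are therefore $o(T^{3/2})$, almost surely and in $L^1$.

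It remains to find the limit of
\begin{equation}\label{eq:scaled}
T^{-3/2}\int_{-h}^hw^2\Gamma_T(p)\,dp=\int_{|\kappa|\le h\sqrt T}w^2\,T^{-2}\Gamma_T(\kappa/\sqrt T)\,d\kappa .
\end{equation}
By the strong law of large numbers, almost surely $\max_{t\le T}|\sum_{r\le t}(j_r-\mu)^2-vt|=o(T)$ and $\max_{r\le T}j_r=o(\sqrt T)$. For fixed $\kappa$ we have $\vartheta_r=\kappa T^{-1/2}(j_r-\mu+o(1))$. Expanding $\log a_r$ gives, on this event and for every $\kappa$,
\begin{equation}\label{eq:point}
T^{-2}\Gamma_T(\kappa/\sqrt T)\longrightarrow\int_0^1\!\!\int_0^1e^{-\rho_lv\kappa^2|t-s|/2}\,ds\,dt .
\end{equation}

To dominate the integrand, choose $j_*\ne\mu$. For small $p$ we have $|a_r|\le e^{-cp^2}$ whenever $j_r=j_*$. Let $\ell_i$ be the number of times $t\ge0$ by which $j_*$ has occurred exactly $i$ times. The $\ell_i$ are independent and identically distributed geometric variables, and
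\[
|\Gamma_T(p)|\le\sum_{i,i'=0}^T\ell_i\ell_{i'}e^{-cp^2|i-i'|}\le\frac C{p^2}\sum_{i=0}^T\ell_i^2 .
\]
So the integrand on the right of \eqref{eq:scaled} is bounded by $\min\{1,C\kappa^{-2}\}$, both in mean and almost surely for all large $T$. By dominated convergence and $\int_0^1\!\int_0^1|t-s|^{-1/2}ds\,dt=8/3$, the quantity \eqref{eq:scaled} tends to $\frac83(1-\rho_l)\sqrt{2\pi/(\rho_lv)}$, almost surely and in $L^1$.

Multiplying by $\mu^2/2\pi$ and summing over $l$ gives $\langle x^2\rangle/T^{3/2}\to K$. Since $|I|\to1$ and $\|Y_T\|_I^2=o(T^{3/2})$, Eq.~\eqref{eq:mom} shows that $\langle x\rangle^2=o(T^{3/2})$ in both senses.
\end{proof}

For steps uniform on $\{1,\dots,n\}$ with $n\ge2$, as for the roll of a die in \cite{ahmad}, the constant is
\begin{equation}
K=\sqrt{\frac{8(n+1)^3}{3\pi(n-1)}}\;\frac{\cos^2\theta}{\sin\theta}.
\end{equation}
In the DTQW, $\sigma/T$ tends to a positive constant \cite{konno}. The ratio of the two standard deviations therefore decays as $T^{-1/4}$ in almost every run, and the faster spread reported in \cite{ahmad} is a transient.

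For the Hadamard coin and steps $1$ and $2$ with probabilities $P$ and $1-P$, we get $K=4(2-P)^2/(3\sqrt{\pi P(1-P)})$. This is smallest at $P=(\sqrt{17}-1)/4\approx0.78$, and $1/K$ vanishes with exponent $1/2$ at $P=0$ and $P=1$. These values account for the minimum near $0.8$ and the exponent near $0.5$ observed in \cite{sen1}.

\subsection{Steps with a power-law tail}

Suppose now that
\begin{equation}\label{eq:tail}
\PP(j>x)\sim c_0x^{-\alpha}\quad(x\to\infty),\qquad c_0>0,\quad0<\alpha\le2 .
\end{equation}
For $\alpha<2$, let $(t_i,y_i)$ be the points of a Poisson process on $[0,1]\times(0,\infty)$ with intensity $c_0\alpha y^{-\alpha-1}dt\,dy$. Then $\mathcal S=\sum_iy_i^2$ is a positive stable variable of index $\alpha/2$. For $1<\alpha<2$ define also
\begin{equation}
\Psi_l(\kappa)=\int_0^1\!\!\int_0^1\prod_{i:\ t_i\text{ between }s\text{ and }t}\big[1-\rho_l(1-\cos\kappa y_i)\big]ds\,dt,\qquad
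\mathcal R=\frac{\mu^2}{2\pi}\sum_{l=0}^{g-1}(1-\rho_l)\int_{\mathbb R}\Psi_l(\kappa)\,d\kappa .
\end{equation}
The exponential formula for Poisson processes gives $\E|\Psi_l(\kappa)|\le\iint e^{-c|\kappa|^\alpha|t-s|}ds\,dt\le C|\kappa|^{-\alpha}$, so $\mathcal R$ is finite.

We have $\Psi_l\ge0$, because a product of numbers in $[-1,1]$ over an interval is the correlation function of a process of independent sign flips. Also $\Psi_0(\kappa)\ge1-\kappa^2\mathcal S/2$. Hence $\mathcal R\ge\mu^2\cos^2\theta/(2\pi\sqrt{\mathcal S})$. As $\mathcal S$ is arbitrarily small with positive probability, $\mathcal R$ is positive and unbounded. In particular, none of $\mathcal S$, $\mathcal R$ and $\mathcal S+\mathcal R$ is constant.

\begin{theorem}\label{th:2}
Under \eqref{eq:tail}, the following limits hold in distribution:
\begin{equation}
\begin{aligned}
T^{-2/\alpha}\sigma^2&\to\mathcal S&&\text{for }0<\alpha<3/2,\\
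T^{-4/3}\sigma^2&\to\mathcal S+\mathcal R&&\text{for }\alpha=3/2,\\
T^{-(2-1/\alpha)}\sigma^2&\to\mathcal R&&\text{for }3/2<\alpha<2 .
\end{aligned}
\end{equation}
For $\alpha=2$, the quantity $T^{-3/2}\sqrt{\log T}\,\sigma^2$ converges in probability to the constant \eqref{eq:K} with $v$ replaced by $c_0$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:bulk} we may replace $\sigma^2$ by $\langle x^2\rangle$. Put $b=T^{1/\alpha}$ for $\alpha<2$ and $b=\sqrt{T\log T}$ for $\alpha=2$, and let $\Lambda=b^2+T^2/b$. The two terms of $\Lambda$ are equal at $\alpha=3/2$. The first dominates below this value and the second above it.

Integration by parts in \eqref{eq:tail} gives $T\,\E[j^2;j\le xb]\le Cx^{2-\alpha}b^2$ for fixed $x>0$ and large $T$. In particular $Q=O_P(b^2)$. Next, $1-|\phi(p)|^2=\E[1-\cos p(j_1-j_2)]$ and $\PP(|j_1-j_2|>x)\sim2c_0x^{-\alpha}$. As $p\to0$, this gives the standard orders $1-|\phi(p)|\asymp|p|^\alpha$ for $\alpha<2$ and $1-|\phi(p)|\asymp p^2\log(1/|p|)$ for $\alpha=2$.

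\emph{Separation of the two contributions.} Fix $x$ and put $m=\E[j;j\le xb]$. Outside an event of probability at most $c_0x^{-\alpha}+o(1)$, all $T$ steps are at most $xb$. Then $Y_T=mW_T+H_T$, where $H_T$ is the martingale \eqref{eq:mart} with $\xi_t=j_t1_{j_t\le xb}-m$. It satisfies $\E|H_T|^2\le C_xb^2$. Lemma~\ref{lem:one} and \eqref{eq:tail} give
\[
\begin{array}{c|ccc}
&\alpha<1&\alpha=1&\alpha>1\\\hline
\E\|W_T\|_\TT^2&O(T)&O(T\log T)&O(T^2/b)\\
m&O(b/T)&O(\log T)&\mu+o(1)
\end{array}
\]
Thus $m^2\E\|W_T\|_\TT^2$ is $O(\Lambda)$, and it is $o(\Lambda)$ when $\alpha<3/2$.

Let $J$ be an open neighborhood of the resonances and $I$ its complement. By Cauchy--Schwarz,
\[
\E\big|\,\|mW_T+H_T\|_J^2-m^2\|W_T\|_J^2\big|\le C_x|J|^{1/2}\Lambda .
\]
On the complement, $\|Y_T\|_I^2=(1-|J|)Q+o_P(b^2)$ by Lemma~\ref{lem:bulk}, and $\E\|W_T\|_I^2=O(T)$ by Lemma~\ref{lem:one}. Letting $T\to\infty$, then $|J|\to0$, and then $x\to\infty$, we obtain
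\begin{equation}\label{eq:split}
\langle x^2\rangle=\begin{cases}Q+o_P(\Lambda),&\alpha<3/2,\\ Q+\mu^2\|W_T\|_\TT^2+o_P(\Lambda),&\alpha\ge3/2.\end{cases}
\end{equation}

\emph{The resonant contribution.} Let $\alpha\ge3/2$ and fix $\kappa_0\ge1$. Apply Lemma~\ref{lem:res} with $N=T$, $h=\kappa_0/b$ and $D=C\kappa_0^\alpha$, noting that $h\to0$ and $Th\to\infty$. Using Lemma~\ref{lem:one} for the remaining momenta, we get
\begin{equation}\label{eq:window}
\limsup_{T\to\infty}\E\Big|\frac b{T^2}\|W_T\|_\TT^2-\frac1{2\pi}\sum_l\int_{-\kappa_0}^{\kappa_0}w^2\,T^{-2}\Gamma_T(\kappa/b)\,d\kappa\Big|\le C\kappa_0^{1-\alpha},
\end{equation}
where $w$ and $\Gamma_T$ are taken at the $l$th resonance.

\emph{The limit for $\alpha<2$.} Fix $\eta>0$ and delete from $Q$ and $\Gamma_T$ the terms and factors with $j_r\le\eta b$. This changes $Q/b^2$ by at most $C\eta^{2-\alpha}$ in mean. It changes each product in \eqref{eq:window} by at most the sum of $1-a_r\le\vartheta_r^2/2$ over the deleted factors, whose mean is at most $C\kappa_0^2\eta^{2-\alpha}+o(1)$. The same bounds hold for the deletion of the points $y_i\le\eta$ from $\mathcal S$ and $\Psi_l$.

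By the Poisson limit theorem, the remaining points $(r/T,j_r/b)$ converge in distribution to the finitely many points $(t_i,y_i)$ with $y_i>\eta$. The truncated sum and the truncated integrals are continuous functions of these points. In addition, $\beta(\kappa/b)\to0$ and $w^2\to1-\rho_l$ uniformly for $|\kappa|\le\kappa_0$. We let $T\to\infty$, then $\eta\to0$, and then $\kappa_0\to\infty$. This gives $Q/b^2\to\mathcal S$ and, for $\alpha\ge3/2$, the joint convergence
\[
\big(Q/b^2,\ \mu^2bT^{-2}\|W_T\|_\TT^2\big)\to(\mathcal S,\mathcal R).
\]
The three limits now follow from \eqref{eq:split}.

\emph{The limit for $\alpha=2$.} Here $\max_{r\le T}j_r=o_P(b)$, $T\,\E[j^2;j\le b]\sim c_0b^2$ and $T\,\E[j^4;j\le b]=o(b^4)$. By Chebyshev's inequality, $b^{-2}\sum_{r\le sT}j_r^2\to c_0s$ in probability, and monotonicity makes this uniform in $s\in[0,1]$. Expanding $\log a_r$ shows that $T^{-2}\Gamma_T(\kappa/b)$ tends in probability to the right side of \eqref{eq:point} with $c_0$ in place of $v$. We insert this in \eqref{eq:window} and let $\kappa_0\to\infty$. Since $Q=o_P(T^2/b)$, Eq.~\eqref{eq:split} completes the proof.
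\end{proof}

The decrease of the exponent has a simple interpretation. Apart from the centering $\beta$, the number $a_r$ is the characteristic function of a classical step which equals $\pm j_r$ or $0$. The integral of $\Gamma_T$ then counts the self-intersections of this classical walk, and heavier tails make them rarer. This is why $1-1/(2\alpha)$ coincides with the Kesten--Spitzer exponent of a random walk in random scenery \cite{ks}. Below $\alpha=3/2$ the direct contribution $Q$ of the longest jumps takes over.

\subsection{Arbitrary steps}

The last result holds for every step distribution, including those with infinite mean or irregular tails.

\begin{theorem}\label{th:3}
For every non-constant step distribution and every $0<\epsilon<1$,
\begin{equation}
\limsup_{T\to\infty}\PP\Big(\sigma<\frac{\epsilon\cos\theta}3\,L^{2/3}\Big)\le\epsilon^3 .
\end{equation}
Since $L/T\to\mu\in(0,\infty]$, the standard deviation is always at least of order $T^{2/3}$ in probability. This order is attained under \eqref{eq:tail} with $\alpha=3/2$.
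\end{theorem}

\begin{proof}
The last sentence is contained in Theorem~\ref{th:2}, and the case $v<\infty$ follows from Theorem~\ref{th:1}. So let $\E j^2=\infty$.

Condition on the unordered pairs $\{j_{2i-1},j_{2i}\}$ with $2i\le T$, and on $j_T$ if $T$ is odd. This fixes $L$ and $Q$, and we may assume $Q\geq1$. The orders within the pairs remain independent and uniform. Let $\E'$ denote the average over these orders.

The function $q\mapsto Z(qj')RZ(qj)Rn_0$ has value $n_0$ and derivative $(j'-j)\,e\times n_0$ at $q=0$. Its second derivative has length at most $(j+j')^2\le2(j^2+j'^2)$ everywhere. The linear term changes sign with the order of the pair, so
\[
\big|\E'[A_{2i}A_{2i-1}]\,n_0-n_0\big|\le q^2(j_{2i-1}^2+j_{2i}^2).
\]
The averaged matrices are contractions. Telescoping gives $|\E'O_{2i}n_0-n_0|\le q^2Q$, and therefore
\[
\E'|O_{2i}n_0-n_0|^2=2\,(1-n_0\cdot\E'O_{2i}n_0)\le2q^2Q .
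\]
Now $u_{2i}\cdot n_0=e\cdot O_{2i}n_0$ and $u_{2i+1}\cdot n_0=Re\cdot O_{2i}n_0$, while $e\cdot n_0=Re\cdot n_0=\cos\theta$. It follows that
\[
\E'\,|Y_T\cdot n_0-L\cos\theta|\le L|q|\sqrt{2Q}.
\]

Put $h=\epsilon^3\cos\theta/(2\sqrt Q)$. By Markov's inequality, with probability at least $1-\epsilon^3$ the average of $Y_T\cdot n_0$ over $|q|\le h$ is at least $\frac12L\cos\theta$. On this event \eqref{eq:mom} and Jensen's inequality give
\[
\langle x^2\rangle\ge\frac h\pi\cdot\frac{L^2\cos^2\theta}4=\frac{\epsilon^3\cos^3\theta}{8\pi}\,\frac{L^2}{\sqrt Q}.
\]
We square this inequality and multiply it by the bound $\langle x^2\rangle\ge(1-o_P(1))Q$ of Lemma~\ref{lem:bulk}. The factor $Q$ cancels, and the same lemma yields
\[
\sigma^6\ge(1-o_P(1))\,\frac{\epsilon^6\cos^6\theta}{(8\pi)^2}\,L^4 .
\]
The theorem follows because $8\pi<27$.
\end{proof}

\section{Conclusion}

We have determined how the DTRSQW spreads in a single run. With steps of finite variance, $\sigma\sim\sqrt K\,T^{3/4}$ almost surely, for every initial coin state. This proves the exponent suggested by the simulations of \cite{das,sen1,sen2}, supplies the constant, and reverses at long times the comparison with the DTQW made in \cite{ahmad}. With power-law steps of index $\alpha<2$, the rescaled standard deviation stays random and has the exponent \eqref{eq:nu}. Within this family the walk is ballistic at $\alpha=1$ and has a larger exponent than the DTQW only for $\alpha<1$. Among all step distributions, the smallest possible exponent is $2/3$.

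These results concern independent steps on the line and the coin \eqref{eq:coin}. The proof of Theorem~\ref{th:3} uses the fact that this coin is a half-turn, and simulations with another coin show diffusive spreading \cite{pires}. Other coins, correlated steps, higher dimensions and the fluctuations around \eqref{eq:K} are not treated here.

\end{document}
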